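\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\one}{{\mathbf{1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}
\title[Synchronizing path isomorphisms]{Synchronizing path isomorphisms \\ and the $O(G)$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
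An equation $\mathsf{A}\mathsf{R}=\mathsf{R}\mathsf{B}$ between adjacency matrices is implemented by many path isomorphisms. When $\mathsf{R}$ comes from a map of vertex sets, finding one of degree one is the problem behind the $O(G)$ conjecture of Ashley, Marcus and Tuncel, which extends the road colouring theorem to arbitrary strongly connected graphs. For every such graph, we find a path isomorphism over its maximal bunchy factor whose degree is divisible by no prime, except possibly those carried by a repeated eigenvalue of every Laplacian. This proves the conjecture for all graphs without such primes, including all coEulerian graphs. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Williams \cite{Wil73}, classification problems for shifts of finite type (SFTs) have been studied through equations between matrices over $\bbN$. Such an equation only says that certain sets of paths have equal cardinality. To obtain a map between SFTs one has to choose bijections between these sets, called path isomorphisms, and the properties of the map depend on the choice. Carlsen, Dor-On and Eilers \cite{CDE} and Bilich, Dor-On and Ruiz \cite{BDR} showed that the difference between shift equivalence and strong shift equivalence lies entirely in whether this choice can be made coherently. The decidability question raised in \cite{BDR} was recently answered for mixing SFTs in \cite{Dec26}.

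This paper concerns an older problem about choosing path isomorphisms, which comes from the classification of one-sided Markov chains. All graphs are finite, directed and strongly connected, with at least one edge, unless stated otherwise.

\begin{dfn}
Let $G$ and $H$ be graphs with vertex sets $V$ and $W$ and adjacency matrices $\mathsf{A}$ and $\mathsf{B}$. A surjection $q\colon V\to W$ is \emph{equitable} if
\[
\mathsf{A}\mathsf{R}=\mathsf{R}\mathsf{B},
\]
where $\mathsf{R}_{vI}$ is $1$ if $q(v)=I$ and $0$ otherwise. We then write $q\colon G\to H$. A \emph{colouring} of $q$ is a path isomorphism $\Phi\colon E_\mathsf{A}\times E_\mathsf{R}\to E_\mathsf{R}\times E_\mathsf{B}$. Equivalently, it is a graph homomorphism with vertex map $q$ which is bijective on the edges leaving each vertex.

Every path $u$ of $H$ starting at $q(v)$ has a unique lift starting at $v$, whose endpoint we denote by $v\cdot u$. The \emph{degree} of $\Phi$ is the least cardinality of a set $q^{-1}(I)\cdot u$, where $u$ is a path starting at $I$. We call $\Phi$ \emph{synchronizing} if it has degree one, and write $H\leq_S G$ if such $q$ and $\Phi$ exist.
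\end{dfn}

Colourings are also known as right resolvers. The \emph{$O(G)$ conjecture} of Ashley, Marcus and Tuncel \cite[Question 4.6]{AMT97} asserts that $\{H : H\leq_S G\}$ has a unique minimal element $O(G)$. They observed that this would simplify their complete invariant for one-sided Markov chains, and that it implies the road colouring conjecture of Adler, Goodwyn and Weiss \cite{AGW77}, since proved by Trahtman \cite{Tra09}.

MacDonald \cite{Mac} reduced the $O(G)$ conjecture to an existence statement. Every graph has a smallest equitable quotient $\Sigma_G\colon G\to M(G)$. Two edges which leave the same vertex and enter the same fiber of $\Sigma_G$ can exchange their colours. If we identify the endpoints of all such pairs of edges, and repeat until no further identifications arise, we obtain the \emph{maximal bunchy factor} $B(G)$. The \emph{bunchy factor conjecture} asserts that $B(G)\leq_S G$. Extending work in \cite{AMT97, Tra09}, MacDonald proved both conjectures when $M(G)$ is a cycle with multiple edges and when $G$ is almost bunchy. Morrison \cite{Mor} proved both for weakly almost bunchy graphs, and the second for bi-resolving graphs. These results restrict the shape of $M(G)$ or the local structure of $G$.

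Our first main result applies to every graph, and treats the degree one prime at a time. Let $\T$ be the $\bbQ$-algebra generated by $\mathsf{A}$ and the diagonal projections onto the fibers of $\Sigma_G$. By a \emph{Laplacian} we mean an integer matrix in $\T$ which annihilates a non-zero function that is constant on these fibers. The usual graph Laplacian is one example. Let $\C\subseteq \bbC^V$ be the $\T$-invariant space of functions which descend to $B(G)$. A prime $p$ is \emph{exceptional} for $G$ if \emph{every} Laplacian has an eigenvalue on $\bbC^V/\C$ which has geometric multiplicity at least two and norm divisible by $p$. Here the norm of an algebraic integer is the product of its conjugates.

\begin{theoremintro}\label{thm:A}
For every graph $G$, the map $G\to B(G)$ has a colouring whose degree is divisible only by primes that are exceptional for $G$.
\end{theoremintro}

A single colouring avoids all the other primes, although different primes may be witnessed by different Laplacians. Exceptional primes cannot be created by passing to a quotient, and this leads to our second main result.

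\begin{theoremintro}\label{thm:B}
If $G$ has no exceptional primes, then $B(G)\leq_S G$ and the $O(G)$ conjecture holds for $G$.
\end{theoremintro}

The hypothesis can often be checked by counting trees. Let $t_v(G)$ be the number of spanning trees of $G$ oriented towards $v$, and let $t(G)=\sum_v t_v(G)$. For a closed walk $\gamma=(I_0,I_1,\dots,I_n=I_0)$ of positive length in $M(G)$, let $G_\gamma$ be the graph on $\Sigma_G^{-1}(I_0)$ whose edges are the paths of $G$ lying over $\gamma$. This graph need not be strongly connected.

\begin{theoremintro}\label{thm:C}
The graph $G$ has no exceptional primes, and hence satisfies both conjectures, if any one of the following holds.
\begin{enumerate}
\item The numbers $t_v(G)$ have greatest common divisor one.
\item The integer $t(G)/t(B(G))$ is squarefree.
\item The numbers $t_v(G_\gamma)$, as both $\gamma$ and $v$ vary, have greatest common divisor one.
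\item The adjacency matrix of some $G_\gamma$ has a cyclic vector.
\item The $\T\otimes\bbC$-module $\bbC^V/\C$ has no repeated composition factor.
\end{enumerate}
\end{theoremintro}

The graphs in (1) are the \emph{coEulerian} graphs of Farrell and Levine \cite{FL16}. We stress that these theorems fall short of the full $O(G)$ conjecture, since exceptional primes do occur (see Remark~\ref{rmk:limit}).

Two ingredients are taken from the literature on road colouring. The weights of synchronizing sets, and their use in arithmetic restrictions on the degree, are due to Friedman \cite{Fri90}. Induction through quotients by congruences goes back to Culik, Karhum\"aki and Kari \cite{CKK02, Kar03}, and was developed for general colourings in \cite{Mac}. The new step is Proposition~\ref{prp:count}. Where Trahtman constructs a particular colouring, we compare exponentially many of them and apply the pigeonhole principle to a family of subspaces.

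In Section~\ref{sec:prelim} we collect the basic properties of equitable maps. In Section~\ref{sec:blocks} we attach a module to each colouring and show that it detects the prime divisors of the degree. Theorem~\ref{thm:A} is proved in Section~\ref{sec:count}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:OG}.

\section{Preliminary}\label{sec:prelim}

We refer to \cite{LM95} for SFTs and to \cite{Mac} for colourings. Let $q\colon G\to H$ be equitable, and write $V_I=q^{-1}(I)$. A \emph{follower} of $v$ is the endpoint of an edge leaving $v$. Equitability means that every $v\in V_I$ sends exactly $\mathsf{B}_{IJ}$ edges into $V_J$. A colouring matches these with the edges of $H$ from $I$ to $J$, and the matchings at different vertices can be chosen independently.

\begin{dfn}
A vertex of $G$ is a \emph{fork} of $q$ if it has two distinct followers in the same fiber. An equivalence relation $\sim$ on $V$ whose classes lie inside fibers is \emph{$q$-closed} if $w\sim w'$ whenever $q(w)=q(w')$ and $w,w'$ are followers of vertices $v\sim v'$ respectively.

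We denote by $\approx_q$ the intersection of all $q$-closed relations, which is again $q$-closed. We say that $q$ is \emph{bunchy} if $\approx_q$ is equality, and \emph{primitive} if the classes of $\approx_q$ are the fibers of $q$.
\end{dfn}

Thus $q$ is bunchy exactly when it has no forks. If $v$ is not a fork, then $v\cdot a$ does not depend on the colouring, and it depends on the edge $a$ only through its endpoints.

\begin{lem}\label{lem:factor}
Let $q\colon G\to H$ be equitable.
\begin{enumerate}
\item There is a graph $B(q)$ on $V/{\approx_q}$ such that the quotient map $q'\colon G\to B(q)$ is equitable and primitive, and the induced map $B(q)\to H$ is equitable and bunchy.
\item If $q=q_2q_1$ with $q_1,q_2$ equitable, and $q$ is primitive, then $q_2$ is primitive.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a class of $\approx_q$ in $V_I$. Each of its vertices sends $\mathsf{B}_{IJ}$ edges into $V_J$, and all of these edges end in a single class. This defines $B(q)$, and shows that both maps are equitable and that the second is bunchy. Suppose that $v\approx_{q'}v'$, and let $w,w'$ be respective followers with $q(w)=q(w')$. Since $v\approx_q v'$ we have $q'(w)=q'(w')$, and so $w\approx_{q'}w'$. Hence $\approx_{q'}$ is $q$-closed. It therefore contains $\approx_q$, which means that $q'$ is primitive.

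For (2), the preimage of $\approx_{q_2}$ under $q_1$ is $q$-closed, so its classes are the fibers of $q$.
\end{proof}

By \cite[Theorem 3.2 and Corollary 3.3]{AMT97}, every graph $G$ has a unique minimal equitable quotient $M(G)$, and there is a unique equitable map $\Sigma_G\colon G\to M(G)$. In particular, if $q\colon G\to K$ is equitable, then $M(K)=M(G)$ and $\Sigma_G=\Sigma_Kq$. The maximal bunchy factor of $G$ is $B(G)=B(\Sigma_G)$.

A \emph{congruence} for a colouring of $q$ is an equivalence relation $\sim$, with classes inside fibers, such that $v\sim v'$ implies $v\cdot a\sim v'\cdot a$ for every edge $a$ leaving $q(v)$. It defines a graph $G/{\sim}$, with an edge from $[v]$ to $[v\cdot a]$ for each such $a$, and $q$ factors into equitable maps $G\to G/{\sim}\to H$.

The next lemma is standard (compare \cite[Section 9.1]{LM95}). It shows in particular that $\leq_S$ is transitive.

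\begin{lem}\label{lem:degree}
If $\Phi_1$ and $\Phi_2$ are colourings of $q_1\colon G\to K$ and $q_2\colon K\to H$, then $\deg(\Phi_2\Phi_1)=\deg\Phi_2\cdot\deg\Phi_1$.
\end{lem}

\begin{proof}
By strong connectivity, the minimum defining a degree is attained by a path starting at any prescribed vertex. Let $d_i=\deg\Phi_i$, let $u$ be a path of $H$ starting at $I$, and put $X=(q_2q_1)^{-1}(I)\cdot u$. The set $q_1(X)=q_2^{-1}(I)\cdot u$ has at least $d_2$ points. Over each of them, $X$ contains the image of an entire fiber of $q_1$, and hence at least $d_1$ points. So $|X|\geq d_1d_2$.

Conversely, choose $u$ with $|q_1(X)|=d_2$. By extending $u$ we can compress the part of $X$ over any one point to at most $d_1$ points, without enlarging the other parts. Doing this for each part in turn gives an image with at most $d_1d_2$ points.
\end{proof}

Matrices indexed by $V$ act on functions in $\bbC^V$, viewed as column vectors. Let $P_I$ be the diagonal projection onto $V_I$, and let $\T(q)$ be the $\bbQ$-algebra generated by $\mathsf{A}$ and the $P_I$. Let
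\[
\F(q)\subseteq \C(q)\subseteq \bbC^V
\]
consist of the functions which are constant on the fibers of $q$ and on the classes of $\approx_q$ respectively. Both spaces are $\T(q)$-invariant, because $q$ and $q'$ are equitable. They coincide when $q$ is primitive.

\begin{dfn}
A \emph{Laplacian} for $q$ is an integer matrix in $\T(q)$ whose restriction to $\F(q)$ is singular. A prime $p$ is \emph{exceptional} for $q$ if every Laplacian has an eigenvalue on $\bbC^V/\C(q)$ with geometric multiplicity at least two and with norm divisible by $p$. The exceptional primes of $G$ are those of $\Sigma_G$.
\end{dfn}

Geometric multiplicity is both the dimension of a kernel and the dimension of a cokernel. Hence it does not increase on passing to an invariant subspace or to a quotient.

\begin{lem}\label{lem:heredity}
Let $q_1\colon G\to K$ and $q_2\colon K\to H$ be equitable, and let $q=q_2q_1$. A prime which is exceptional for $q_1$ or for $q_2$ is exceptional for $q$.
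\end{lem}

\begin{proof}
Let $\Lambda$ be a Laplacian for $q$. Since $\T(q)\subseteq\T(q_1)$ and $\F(q)\subseteq\F(q_1)$, it is also a Laplacian for $q_1$. The restriction of $\approx_q$ to the fibers of $q_1$ is $q_1$-closed, so $\C(q)\subseteq\C(q_1)$. Thus $\bbC^V/\C(q_1)$ is a quotient of $\bbC^V/\C(q)$, which proves the claim for $q_1$.

Next identify functions on the vertices of $K$ with elements of $\F(q_1)$. The restriction of $\Lambda$ to this space is a Laplacian for $q_2$. Let $\sim$ be the equivalence relation on the vertices of $K$ generated by the image of $\approx_q$. We claim that it is $q_2$-closed. For a generating pair, the required condition follows by lifting the two edges to $G$. It passes to chains of such pairs, since all vertices in a fiber of $q_2$ have followers in the same fibers. Hence $\sim$ contains $\approx_{q_2}$, and so
\[
\F(q_1)\cap\C(q)\subseteq\C(q_2).
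\]
Therefore $\F(q_1)/\C(q_2)$ is a quotient of an invariant subspace of $\bbC^V/\C(q)$, which proves the claim for $q_2$.
\end{proof}

\section{Blocks and Laplacians for path isomorphisms}\label{sec:blocks}

In this section we fix a colouring $\Phi$ of an equitable map $q\colon G\to H$, and denote its degree by $d$. We associate to $\Phi$ a $\T(q)$-module which detects the prime divisors of $d$. For primitive $q$, we show that this module is generated by $\F(q)$ and functions supported on the forks.

A path $u$ starting at $I$ is \emph{minimal} if $|V_I\cdot u|=d$. In that case $V_I\cdot u$ is a \emph{minimal image}, and the $d$ non-empty level sets of $v\mapsto v\cdot u$ in $V_I$ are the \emph{blocks} of $u$. Every path containing a minimal path is minimal. Consequently:
\begin{itemize}
\item every fiber contains a minimal image and is partitioned by the blocks of some minimal path;
\item a minimal image and a block in the same fiber meet in exactly one point, since no path merges two points of a minimal image;
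\item if $S\subseteq V_J$ is a block of $u$ and $a$ is an edge from $I$ to $J$, then $Sa^{-1}=\{v\in V_I : v\cdot a\in S\}$ is a block of $au$.
\end{itemize}
We will also use the following consequence. Suppose that $S$ is a block of $u$, that $w$ is a path following $u$, and that $S'$ is a block containing the single point $S\cdot uw$. Then
\begin{equation}\label{eq:pullback}
S=S'(uw)^{-1}.
\end{equation}

Let $\mathsf{D}$ be the diagonal matrix of out-degrees of $G$. Fix a strictly positive row vector $\pi$ with $\pi\mathsf{A}=\pi\mathsf{D}$, which exists because the simple random walk on $G$ is irreducible. Note that $\pi$ does not depend on $\Phi$. The next lemma is Friedman's \cite{Fri90}, in the present setting.

\begin{lem}\label{lem:weight}
Every block $S\subseteq V_I$ satisfies $\pi(S)=\pi(V_I)/d$.
\end{lem}

\begin{proof}
For $S\subseteq V_J$ put $m(S)=\pi(S)/\pi(V_J)$. If $\delta_J$ is the out-degree of $J$, then summing over the edges $a$ of $H$ which end at $J$ gives
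\[
\sum_a\pi(Sa^{-1})=\pi\mathsf{A}\one_S=\delta_J\pi(S).
\]
Comparing with the case $S=V_J$, we see that $m(S)$ is a convex combination of the numbers $m(Sa^{-1})$ with strictly positive coefficients. Hence if $S'$ maximizes $m$ among all blocks, then so does each of its iterated preimages. Since $G$ is strongly connected, \eqref{eq:pullback} shows that every block is such a preimage. So $m$ is constant on blocks, and its value is $1/d$.
\end{proof}

For an edge $a$ of $H$ from $I$ to $J$, define operators on $\bbC^V$ by
\[
(T_a\psi)(v)=\begin{cases}\psi(v\cdot a) & v\in V_I,\\ 0 & v\notin V_I,\end{cases}
\qquad\text{and}\qquad
\overline{T}_a=\frac{1}{\mathsf{B}_{IJ}}P_I\mathsf{A}P_J.
\]
Thus $\overline{T}_a$ is the average of $T_b$ over all edges $b$ from $I$ to $J$. It belongs to $\T(q)$ and does not depend on $\Phi$. For a path $u=a_1\cdots a_n$ we put $T_u=T_{a_1}\cdots T_{a_n}$, and define $\overline{T}_u$ in the same way.

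\begin{dfn}
Let $U_\Phi\subseteq\bbC^V$ be the span of the indicator functions of all blocks, and let
\[
Z_\Phi=\operatorname{span}\{(T_a-\overline{T}_a)\psi : \psi\in U_\Phi,\ a\text{ an edge of }H\}.
\]
\end{dfn}

The space $U_\Phi$ contains $\F(q)$. It is invariant under all $T_a$ and $P_I$, and hence under $\T(q)$. In particular $Z_\Phi\subseteq U_\Phi$.

\begin{lem}\label{lem:Z}
Every $\zeta\in Z_\Phi$ is supported on the forks of $q$ and satisfies $\pi\zeta=0$.
\end{lem}

\begin{proof}
The rows of $T_a$ and $\overline{T}_a$ agree at every vertex which is not a fork. If $a,b$ are edges from $I$ to $J$ and $S\subseteq V_J$ is a block, then $Sa^{-1}$ and $Sb^{-1}$ are blocks in $V_I$. They have the same weight by Lemma~\ref{lem:weight}, so $\pi(T_a-\overline{T}_a)\one_S=0$.
\end{proof}

\begin{prp}\label{prp:prime}
If a prime $p$ divides $d$, then every Laplacian $\Lambda$ for $q$ has an eigenvalue on $U_\Phi/\F(q)$ whose norm is divisible by $p$.
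\end{prp}

\begin{proof}
Choose a minimal image $X_I$ in each fiber $V_I$, and define $\ell\colon U_\Phi\to\F(q)$ by
\[
\ell(\psi)=\sum_I\Big(\sum_{v\in X_I}\psi(v)\Big)\one_{V_I}.
\]
Then $\ell(\one_S)=\one_{V_I}$ for every block $S\subseteq V_I$. It follows that $\ell$ commutes with all $T_a$ and $P_I$, and hence with $\Lambda$.

Put $L=U_\Phi\cap\bbZ^V$ and $L_0=\F(q)\cap\bbZ^V$. These groups are $\Lambda$-invariant, and $L/L_0$ is a free abelian group with complexification $U_\Phi/\F(q)$. The map $\ell$ sends $L$ onto $L_0$, and acts on $L_0$ as multiplication by $d$. It therefore induces a $\Lambda$-equivariant surjection
\[
(L/L_0)\otimes\bbZ/p\longrightarrow L_0\otimes\bbZ/p .
\]
The determinant of $\Lambda$ on $L_0$ is zero, so $\Lambda$ is not surjective on the right hand side. Hence it is not surjective on the left hand side, and $p$ divides its determinant on $L/L_0$. This determinant is a product of norms of eigenvalues.
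\end{proof}

To describe generators for $U_\Phi$, we first show that a primitive map can be synchronized if the colouring is allowed to change at each step. This is a variant of \cite[Lemma 4]{AGW77}.

\begin{lem}\label{lem:contract}
If $q$ is primitive, then there is a closed path $c$ in $H$, based at some vertex $J$, such that the stochastic matrix $\overline{T}_c$ on $V_J$ has a strictly positive column.
\end{lem}

\begin{proof}
Let $N$ be the number of colourings of $q$. The map $q$ is also equitable between the graphs with adjacency matrices $N\mathsf{A}$ and $N\mathsf{B}$. Index the edges of the latter by pairs $(a,\Psi)$, where $a$ is an edge of $H$ and $\Psi$ is a colouring of $q$. Let $\widehat{\Phi}$ be a colouring in which $(a,\Psi)$ acts as $a$ does under $\Psi$. Write $v\sim v'$ if $v$ and $v'$ belong to exactly the same blocks of $\widehat{\Phi}$. This is a congruence, because preimages of blocks are blocks.

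Let $x,y$ be followers of a vertex $v$ which lie in the same fiber. Choose an edge $a$ and colourings $\Psi,\Psi'$ which agree away from $v$, such that $v\cdot a$ is $x$ under $\Psi$ and $y$ under $\Psi'$. If $S$ is a block of $\widehat{\Phi}$ in that fiber, then its preimages under $(a,\Psi)$ and $(a,\Psi')$ differ at most at $v$. By Lemma~\ref{lem:weight} they have equal weight, so they are equal. Thus $x\sim y$.

A congruence which identifies all such pairs is $q$-closed. As $q$ is primitive, the blocks of $\widehat{\Phi}$ are entire fibers. So some path collapses a fiber $V_J$ to one vertex $z$, and after extending it we may assume that it is closed. Let $c$ be the underlying path of $H$. Every vertex of $V_J$ is joined to $z$ by a path over the vertex sequence of $c$, so the column of $\overline{T}_c$ at $z$ is positive on $V_J$.
\end{proof}

\begin{prp}\label{prp:generate}
If $q$ is primitive, then $U_\Phi$ is the smallest $\T(q)$-invariant subspace of $\bbC^V$ which contains $\F(q)$ and $Z_\Phi$.
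\end{prp}

\begin{proof}
Let $U_0\subseteq U_\Phi$ be this smallest subspace. From the identity
\[
T_{au}-\overline{T}_{au}=(T_a-\overline{T}_a)T_u+\overline{T}_a(T_u-\overline{T}_u)
\]
we see by induction that $(T_u-\overline{T}_u)U_\Phi\subseteq U_0$ for every path $u$.

Let $S\subseteq V_I$ be a block of $u$. Take $c$ as in Lemma~\ref{lem:contract}, and choose $w$ such that $uwc$ is a path. By \eqref{eq:pullback}, for each $n$ there is a block $S_n$ with $\one_S=T_{uwc^n}\one_{S_n}$. Therefore
\[
\one_S-\overline{T}_{uw}\overline{T}_c^{\,n}\one_{S_n}\in U_0 .
\]
Stochastic matrices do not increase the oscillation $\max\psi-\min\psi$ of a real function, and a stochastic matrix with a positive column contracts it by a fixed factor less than one. Hence the distance from $\overline{T}_{uw}\overline{T}_c^{\,n}\one_{S_n}$ to $\bbC\one_{V_I}\subseteq U_0$ tends to zero. Since $U_0$ is closed, we get $\one_S\in U_0$.
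\end{proof}

\section{Avoiding simple eigenvalues}\label{sec:count}

In this section we prove Theorem~\ref{thm:A}. The main step is to remove all geometrically simple eigenvalues from $U_\Phi/\F(q)$ at once, for maps $q$ which cannot be decomposed further.

\begin{dfn}
A primitive, non-injective equitable map $q$ is \emph{indecomposable} if it is not a composition of two primitive, non-injective equitable maps.
\end{dfn}

\begin{lem}\label{lem:indec}
Let $q\colon G\to H$ be indecomposable, and let $\sim$ be a congruence for some colouring of $q$. If $\sim$ identifies two distinct followers of one vertex, then its classes are the fibers of $q$.
\end{lem}

\begin{proof}
The quotient map $q_0\colon G\to G/{\sim}$ has a fork. By Lemma~\ref{lem:factor}(1), the map $G\to B(q_0)$ is then primitive and non-injective. By Lemma~\ref{lem:factor}(2), the composition $B(q_0)\to G/{\sim}\to H$ is primitive. As $q$ is indecomposable, this composition is injective, and so is $G/{\sim}\to H$.
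\end{proof}

\begin{prp}\label{prp:count}
Let $q$ be indecomposable. Then $q$ has a colouring $\Phi$ with the following property. For every $\Theta\in\T(q)$, every eigenvalue of $\Theta$ on $U_\Phi/\F(q)$ has geometric multiplicity at least two on $\bbC^V/\F(q)$.
\end{prp}

\begin{proof}
Write $\F=\F(q)$, and let $F$ be the set of forks. It is non-empty because $q$ is primitive and not injective. At each $v\in F$ choose two ways of colouring the edges leaving $v$ which give different functions $a\mapsto v\cdot a$. At every other vertex choose one way. These choices give a family $\Omega$ of $2^{|F|}$ colourings.

Regard $\bbC^F$ as a subspace of $\bbC^V$. For a subspace $Y\subseteq\bbC^F$, put
\[
\Omega(Y)=\{\Phi\in\Omega : Z_\Phi\subseteq Y\},
\]
and call $Y$ \emph{crowded} if
\begin{equation}\label{eq:crowded}
|\Omega(Y)|\geq 2^{\dim Y+1}.
\end{equation}
By Lemma~\ref{lem:Z}, the hyperplane $\{\zeta\in\bbC^F:\pi\zeta=0\}$ contains every $Z_\Phi$, so it is crowded. Fix a crowded subspace $Y$ of least dimension. We will show that every member of $\Omega(Y)$ has the required property.

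Suppose not. Then there are $\Theta\in\T(q)$ and $\lambda\in\bbC$ such that the $\lambda$-eigenspace of $\Theta$ on $\bbC^V/\F$ is a line, and the set
\[
\Omega_\lambda=\{\Phi\in\Omega(Y) : \lambda\text{ is an eigenvalue of }\Theta\text{ on }U_\Phi/\F\}
\]
is non-empty.

We first claim that
\begin{equation}\label{eq:many}
|\Omega_\lambda|>2^{\dim Y}.
\end{equation}
Let $N_\lambda$ be the sum of all $\T(q)$-invariant subspaces $N\supseteq\F$ such that $\lambda$ is not an eigenvalue of $\Theta$ on $N/\F$. The operator $\Theta-\lambda$ is surjective on each such $N/\F$, and hence on $N_\lambda/\F$. So $N_\lambda$ is the largest of these subspaces. By Proposition~\ref{prp:generate}, for $\Phi\in\Omega(Y)$ we have
\[
\Phi\notin\Omega_\lambda\iff U_\Phi\subseteq N_\lambda\iff Z_\Phi\subseteq N_\lambda .
\]
That is, $\Omega(Y)\setminus\Omega_\lambda=\Omega(Y\cap N_\lambda)$. Since $\Omega_\lambda$ is non-empty, $Y\cap N_\lambda$ is a proper subspace of $Y$, and so it is not crowded. Hence
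\[
|\Omega(Y)\setminus\Omega_\lambda|<2^{\dim(Y\cap N_\lambda)+1}\leq 2^{\dim Y}.
\]
Together with \eqref{eq:crowded}, this proves \eqref{eq:many}.

Now choose $F_0\subseteq F$ with $|F_0|=\dim Y$ such that no non-zero element of $Y$ vanishes on $F_0$. By \eqref{eq:many}, there are distinct $\Phi,\Phi'\in\Omega_\lambda$ which agree at every vertex of $F_0$. Denote their operators by $T_a$ and $T'_a$, and put
\[
U=U_\Phi\cap U_{\Phi'}.
\]
Both $U_\Phi/\F$ and $U_{\Phi'}/\F$ contain the unique $\lambda$-eigenline of $\Theta$. Therefore $U$ strictly contains $\F$.

Let $\psi\in U$ and let $a$ be an edge of $H$. As $\overline{T}_a$ is the same for both colourings,
\[
T_a\psi-T'_a\psi=(T_a-\overline{T}_a)\psi-(T'_a-\overline{T}_a)\psi\in Z_\Phi+Z_{\Phi'}\subseteq Y .
\]
This function vanishes on $F_0$, so it is zero. We conclude that
\begin{equation}\label{eq:agree}
T_a\psi=T'_a\psi\in U\qquad\text{for all }\psi\in U\text{ and all edges }a.
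\end{equation}

Write $v\sim v'$ if $\psi(v)=\psi(v')$ for all $\psi\in U$. Since $\F\subseteq U$, the classes of $\sim$ lie inside fibers, and by \eqref{eq:agree} it is a congruence for $\Phi$. Since $\Phi\neq\Phi'$, there are a fork $v$ and an edge $a$ such that $v\cdot a$ takes different values $x$ and $y$ under the two colourings. Evaluating \eqref{eq:agree} at $v$ gives $x\sim y$. By Lemma~\ref{lem:indec} the classes of $\sim$ are the fibers of $q$. This means that $U=\F$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Every primitive equitable map $q\colon G\to H$ has a colouring whose degree is divisible only by primes that are exceptional for $q$.
\end{thm}

\begin{proof}
We argue by induction on $|V|-|W|$. If $q$ is injective, then every colouring has degree one.

Suppose that $q=q_2q_1$, where $q_1$ and $q_2$ are primitive and non-injective. The induction hypothesis gives colourings $\Phi_1$ and $\Phi_2$ of these maps, and $\Phi_2\Phi_1$ is as required by Lemmas~\ref{lem:degree} and~\ref{lem:heredity}.

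In the remaining case $q$ is indecomposable. Let $\Phi$ be given by Proposition~\ref{prp:count}, let $p$ be a prime dividing its degree, and let $\Lambda$ be any Laplacian for $q$. By Proposition~\ref{prp:prime}, $\Lambda$ has an eigenvalue on $U_\Phi/\F(q)$ whose norm is divisible by $p$. By the choice of $\Phi$, this eigenvalue has geometric multiplicity at least two on $\bbC^V/\F(q)=\bbC^V/\C(q)$. Thus $p$ is exceptional for $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The map $G\to B(G)$ is primitive by Lemma~\ref{lem:factor}, and its exceptional primes are exceptional for $G$ by Lemma~\ref{lem:heredity}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Absence of exceptional primes implies the $O(G)$ conjecture}\label{sec:OG}

In this section we deduce the uniqueness of $O(G)$, following MacDonald's reduction to bunchy factors, and then verify the criteria of Theorem~\ref{thm:C}.

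Two vertices $x,y$ in the same fiber are \emph{stable} for a colouring if, for every path $u$ starting at their image, there is a path $w$ with $x\cdot uw=y\cdot uw$. By \cite[Section 3.1]{Mac}, stability is a congruence, and the quotient of a graph by it is a synchronizing factor of that graph. For a bunchy map, stability does not depend on the colouring. The following is a more precise form of Theorem~\ref{thm:B}.

\begin{thm}
Suppose that $G$ has no exceptional primes. Then $B(G)\leq_S G$. Moreover, up to isomorphism, the unique minimal element of $\{K:K\leq_S G\}$ is the quotient of $B(G)$ by the stability relation of $B(G)\to M(G)$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:A}. Minimal elements exist by finiteness. Let $K$ be one of them, and let $\Psi$ be a synchronizing colouring of a map $q\colon G\to K$. Since $\Sigma_G=\Sigma_Kq$, Lemma~\ref{lem:heredity} shows that $K$ has no exceptional primes. Hence $B(K)\leq_S K$, and by minimality $\Sigma_K$ is bunchy. Also by minimality, no two distinct vertices of $K$ are stable over $M(G)$.

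As $\Sigma_K$ is bunchy, the relation $q(v)=q(v')$ is $\Sigma_G$-closed. So $q$ induces a surjection $\overline{q}$ from the vertices of $B(G)$ onto those of $K$. Both graphs are bunchy over $M(G)$, and $\overline{q}(x\cdot u)=\overline{q}(x)\cdot u$ for paths $u$ in $M(G)$. It suffices to show that the fibers of $\overline{q}$ are the stability classes.

If $x,y$ are stable, then so are $\overline{q}(x),\overline{q}(y)$, which are therefore equal. Conversely, suppose that $\overline{q}(x)=\overline{q}(y)$, and let $u$ be a path in $M(G)$ starting at the image of $x$. Choose vertices $v,v'$ of $G$ over $x\cdot u$ and $y\cdot u$. They lie in the same fiber of $q$. Since $\Psi$ is synchronizing, there are paths from $v$ and $v'$ to a common vertex which lie over one path of $K$, and hence over one walk in $M(G)$. Projecting them to $B(G)$ gives $x\cdot uw=y\cdot uw$ for any path $w$ along this walk. Thus $x,y$ are stable.
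\end{proof}

\begin{lem}\label{lem:corank}
Let $p$ be exceptional for $G$, and let $\Lambda$ be a Laplacian for $\Sigma_G$. Then $\Lambda$ has corank at least two modulo $p$, both on $\bbZ^V$ and on $\bbZ^V/(\C(\Sigma_G)\cap\bbZ^V)$.
\end{lem}

\begin{proof}
Let $\overline{\Lambda}$ be the matrix of $\Lambda$ on the second group, which is free of some rank $n$. Let $\lambda$ be an eigenvalue as in the definition of an exceptional prime, and choose a prime ideal $\mathfrak{p}$ of the ring of integers of $\bbQ(\lambda)$ which contains $p$ and $\lambda$. All minors of size $n-1$ of $\overline{\Lambda}-\lambda$ vanish. Hence those of $\overline{\Lambda}$ lie in $\mathfrak{p}\cap\bbZ=p\bbZ$. This proves the second claim. The first follows because the cokernel of $\Lambda$ maps onto that of $\overline{\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $p$ is exceptional for $G$. We show that each of the five conditions fails.

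Out-degrees are constant on the fibers of $\Sigma_G$, so $\mathsf{D}-\mathsf{A}$ is a Laplacian. By the matrix-tree theorem, its principal minors of size $|V|-1$ are the numbers $t_v(G)$. By Lemma~\ref{lem:corank} they are all divisible by $p$, so (1) fails.

Zero is an algebraically simple eigenvalue of $\mathsf{D}-\mathsf{A}$, and the product of the other eigenvalues is $t(G)$. The restriction of $\mathsf{D}-\mathsf{A}$ to $\C=\C(\Sigma_G)$ is the corresponding matrix for $B(G)$. Hence its determinant on $\bbZ^V/(\C\cap\bbZ^V)$ is $t(G)/t(B(G))$. By Lemma~\ref{lem:corank} this is divisible by $p^2$, so (2) fails.

Let $\gamma=(I_0,\dots,I_n)$ be a closed walk in $M(G)$. The adjacency matrix of $G_\gamma$ is the restriction to $V_{I_0}$ of $\mathsf{A}_\gamma=P_{I_0}\mathsf{A}P_{I_1}\cdots\mathsf{A}P_{I_n}$, and its rows have a common sum $\delta_\gamma$. Therefore
\[
\Lambda_\gamma=(\delta_\gamma P_{I_0}-\mathsf{A}_\gamma)+(1-P_{I_0})
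\]
annihilates $\one_{V_{I_0}}$ and is a Laplacian. Its principal minor omitting $v\in V_{I_0}$ is $t_v(G_\gamma)$, so (3) fails by Lemma~\ref{lem:corank}. Moreover, $\Lambda_\gamma$ has an eigenvalue $\lambda\neq1$ of geometric multiplicity at least two on $\bbC^V$. Then $\delta_\gamma-\lambda$ is such an eigenvalue for the adjacency matrix of $G_\gamma$, so (4) fails.

Finally, suppose that (5) holds. The $\T\otimes\bbC$-module $\F(\Sigma_G)$ is simple, because $M(G)$ is strongly connected. Take the direct sum of one representative of each isomorphism class among $\F(\Sigma_G)$ and the composition factors of $\bbC^V/\C$. By the Jacobson density theorem, some element of $\T\otimes\bbC$ annihilates $\one_V$ and has pairwise distinct eigenvalues on this sum. By (5) it has pairwise distinct eigenvalues on $\bbC^V/\C$. This is a Zariski open condition on the linear space $\{\Theta\in\T\otimes\bbC:\Theta\one_V=0\}$, which is defined over $\bbQ$. So it holds for some rational element, and after clearing denominators, for some Laplacian. This contradicts the assumption that $p$ is exceptional.
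\end{proof}

\begin{exm}
Suppose that some vertex of $M(G)$ carries exactly one loop, so that the edges of $G$ over this loop define a self-map of a fiber. Assume that this map has only one periodic orbit. If $\gamma$ is the loop and $v$ lies on the orbit, then $t_v(G_\gamma)=1$. By Theorem~\ref{thm:C}(3), both conjectures hold for $G$, with no condition on its remaining edges.
\end{exm}

\begin{rmk}\label{rmk:limit}
Let $n\geq3$ and let $\mathsf{A}=\mathsf{J}-1$, where $\mathsf{J}$ is the $n\times n$ matrix of ones. Here $B(G)=M(G)$ has one vertex. The Laplacians are the integer multiples of $n-\mathsf{J}$, and they act on $\bbC^V/\C$ as scalars divisible by $n$. So every prime dividing $n$ is exceptional, although $G$ has a synchronizing colouring by Trahtman's theorem. Thus the hypothesis of Theorem~\ref{thm:B} is not necessary, and our results do not contain the road colouring theorem.

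Multiplicity one is used at a single point of Proposition~\ref{prp:count}, to show that $U_\Phi\cap U_{\Phi'}$ is larger than $\F(q)$. We do not know how to avoid it. By the proof of Theorem~\ref{thm:main}, both conjectures would follow in full if every indecomposable map with an exceptional prime had a synchronizing colouring.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AGW77} Roy L. Adler, L. Wayne Goodwyn and Benjamin Weiss, \emph{Equivalence of topological Markov shifts}, Israel J. Math. \textbf{27} (1977), 49--63.

\bibitem{AMT97} Jonathan Ashley, Brian Marcus and Selim Tuncel, \emph{The classification of one-sided Markov chains}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 269--295.

\bibitem{BDR} Boris Bilich, Adam Dor-On and Efren Ruiz, \emph{Shift equivalence relations through the lens of C*-correspondences}, arXiv preprint, 2024.

\bibitem{CDE} Toke Meier Carlsen, Adam Dor-On and S{\o}ren Eilers, \emph{Shift equivalences through the lens of Cuntz--Krieger algebras}, Anal. PDE \textbf{17} (2024), 345--377.

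\bibitem{Dec26} \emph{Conjugacy for mixing subshifts of finite type is decidable}, arXiv preprint: 2612.45226.

\bibitem{CKK02} Karel Culik II, Juhani Karhum\"aki and Jarkko Kari, \emph{A note on synchronized automata and road coloring problem}, Internat. J. Found. Comput. Sci. \textbf{13} (2002), 459--471.

\bibitem{FL16} Matthew Farrell and Lionel Levine, \emph{CoEulerian graphs}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2847--2860.

\bibitem{Fri90} Joel Friedman, \emph{On the road coloring problem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 1133--1135.

\bibitem{Kar03} Jarkko Kari, \emph{Synchronizing finite automata on Eulerian digraphs}, Theoret. Comput. Sci. \textbf{295} (2003), 223--232.

\bibitem{LM95} Douglas Lind and Brian Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, Cambridge, 1995.

\bibitem{Mac} Sophie MacDonald, \emph{The road problem and homomorphisms of directed graphs}, arXiv preprint: 2201.12942.

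\bibitem{Mor} Theo Morrison, \emph{A note on conjectures generalizing the road colouring theorem}, arXiv preprint: 2209.06304.

\bibitem{Tra09} Avraham N. Trahtman, \emph{The road coloring problem}, Israel J. Math. \textbf{172} (2009), 51--60.

\bibitem{Wil73} Robert F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153; errata, ibid. \textbf{99} (1974), 380--381.

\end{thebibliography}
\end{document}
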